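\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tw}{\tilde w}
\newcommand{\Js}{J^{\mathrm{sing}}}

\title[Dissipative boundary conditions for degenerate equations]
{General dissipative boundary conditions for\\ degenerate
parabolic-hyperbolic equations\\ and for conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu+\Div(f(u)-\nabla\phi(u))=0$ in a bounded
Lipschitz domain of any dimension, when the normal flux and the boundary value
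are related by a maximal monotone graph. Nonlinear Robin laws, multivalued
threshold laws, and Signorini conditions are included. In the vanishing
viscosity limit such a condition is in general changed by a boundary layer.
We first blow up the kinetic formulation at boundary points to obtain strong
traces and the effective boundary condition. We then prove existence,
uniqueness, and $L^1$ comparison of entropy solutions, and convergence of the
viscous approximations. No genuine nonlinearity is assumed. Finally, we apply
these results to conservation laws with an arbitrary measurable family of
boundary graphs that admits an invariant interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outward normal $n$.
Set $Q=(0,T)\times\Omega$ and $\Gamma=(0,T)\times\partial\Omega$, and let
$\sigma$ be the surface measure on $\Gamma$. This paper concerns the problem
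\begin{equation}\label{P}
\begin{cases}
\partial_tu+\Div\bigl(f(u)-\nabla\phi(u)\bigr)=0,& z=(t,x)\in Q,\\
\bigl(f(u)-\nabla\phi(u)\bigr)\cdot n\in\beta(z,u),& z\in\Gamma,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
with a measurable datum $u_0:\Omega\to[0,1]$. We assume that
\begin{equation}\label{Hf}
f:[0,1]\to\R^d\text{ is Lipschitz},\qquad
\phi:[0,1]\to\R\text{ is continuous and nondecreasing}.
\end{equation}
Outside $[0,1]$ we extend $f$ by constants and $\phi$ with slope one.
The equation is hyperbolic on every interval where $\phi$ is constant, and
there may be infinitely many such intervals.

The boundary law is the maximal monotone graph
\begin{equation}\label{Hb}
\beta(z,\xi)=[b(z,\xi-),b(z,\xi+)]+\partial I_{[k_-,k_+]}(\xi).
\end{equation}
Here $b:\Gamma\times\R\to[-M,M]$ is measurable in $z$ and nondecreasing in
$\xi$, the numbers $0\le k_-\le k_+\le1$ are constant, and
$\partial I_{[k_-,k_+]}$ is the normal cone of $[k_-,k_+]$. The choice
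$k_-=0$, $k_+=1$ gives Robin laws and, where $b$ jumps, threshold laws; the
cone then only confines $u$ to $[0,1]$. Other choices give one-sided or
two-sided Signorini conditions, and $k_-=k_+$ gives a Dirichlet condition.
Unless $\phi$ is constant on $[0,1]$, we also require
\begin{equation}\label{Ht}
\lim_{h\downarrow0}\int_0^{T-h}\!\!\int_{\partial\Omega}
\sup_{k\in\Q\cap[0,1]}|b(t+h,x,k)-b(t,x,k)|\,d\sigma=0.
\end{equation}
This holds if $b$ is continuous in $k$, or if it is independent of $t$.

We write
\begin{gather*}
w=\phi(u),\qquad g(z,k)=f(k)\cdot n(z),\qquad
q(u,k)=\un_{u>k}\bigl(f(u)-f(k)\bigr),\\
\beta_+(z,k)=\sup\{y\in\beta(z,\xi):\xi\le k\},\qquad
\beta_-(z,k)=\inf\{y\in\beta(z,\xi):\xi\ge k\},
\end{gather*}
so that $-\infty\le\beta_-\le\beta_+\le+\infty$. The variable $z$ is often
omitted, and $g'=\partial_kg$. If $w\in L^2(0,T;H^1(\Omega))$, with trace
$w^\tau$, the boundary states compatible with $w$ form the interval
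\[
I(z)=[a(z),c(z)]:=\phi^{-1}(w^\tau(z)).
\]
For $k\in\R$ we put
\begin{align*}
\Lambda_k^+(\psi)&=\int_Q(u-k)^+\partial_t\psi
+\bigl[q(u,k)-\nabla(w-\phi(k))^+\bigr]\cdot\nabla\psi,\\
\Lambda_k^-(\psi)&=\int_Q(k-u)^+\partial_t\psi
+\bigl[q(k,u)-\nabla(\phi(k)-w)^+\bigr]\cdot\nabla\psi,\\
B_k^+(z)&=\inf\bigl\{\un_{\xi>k}(y-g(k)):\xi\in I(z),\ y\in\beta(z,\xi)\bigr\},\\
B_k^-(z)&=\inf\bigl\{\un_{\xi<k}(g(k)-y):\xi\in I(z),\ y\in\beta(z,\xi)\bigr\}.
\end{align*}

\begin{defi}\label{def}
A measurable function $u:Q\to[0,1]$ is an entropy solution of \eqref{P} if
$w\in L^2(0,T;H^1(\Omega))$, the interval $I(z)$ meets $[k_-,k_+]$ for
a.e.~$z\in\Gamma$, and
\begin{equation}\label{ent}
\Lambda_k^\pm(\psi)+\int_\Omega\bigl(\pm(u_0-k)\bigr)^+\psi(0,\cdot)
\ge\int_\Gamma B_k^\pm\psi
\end{equation}
for all $k\in\R$ and $0\le\psi\in C_c^\infty([0,T)\times\R^d)$. For the upper
sign with $k<k_-$, and for the lower sign with $k>k_+$, we only admit
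functions $\psi$ that vanish near $\Gamma$, and the right-hand side is zero.
\end{defi}

In the remaining cases $B_k^\pm$ is bounded. Classical solutions satisfy
\eqref{ent}, and for $k_-=k_+$ the definition is that of Carrillo \cite{Ca}.

The Dirichlet problem is well understood. It was solved for $\phi=0$ by
Bardos, le Roux, and N\'ed\'elec \cite{BLN} and Otto \cite{Ot1}, and for
general $\phi$ in \cite{Ca,MPT,MV}. Conditions on the flux have been treated
by means of strong traces, which go back to Vasseur \cite{Va}; see also
\cite{KV,Pa,Kw}. B\"urger, Frid, and Karlsen \cite{BFK} used them for
conservation laws with zero flux. Andreianov and Sbihi \cite{AS} then
developed the theory of general graphs for $\phi=0$ and found the effective
boundary condition in that case. Their existence results need strongly
compact approximations, which are obtained under additional hypotheses such as
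genuine nonlinearity. The obstacle to removing them is that weak limits of
solutions need not have strong traces; this difficulty is discussed in
\cite{AG2,FL}. For fluxes that jump across an interface, non-degeneracy
assumptions were recently removed by Mitrovi\'c \cite{Mi}.

The theory with diffusion is much less complete. The Neumann problem with
strictly increasing $\phi$ is treated in \cite{AB}, and a mixed problem on
product domains in \cite{FL}. When $\phi$ has both flat and increasing parts,
Andreianov and Karimou Gazibo \cite{AG1} and Karimou Gazibo \cite{Ga} study
zero-flux and Robin conditions. They obtain existence under a nonlinearity
assumption, and uniqueness in one space dimension. Uniqueness for the Robin
problem in several dimensions is stated as open in \cite{Ga}. We know of no
well-posedness result for general graphs.

We follow the plan of Coclite, Karlsen, and Kwon \cite{CKK}, which builds on
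\cite{Va}. A blow-up of the kinetic equation at a boundary point removes its
measure terms and produces a trace. The trace gives a pointwise boundary
condition in the style of Dubois and LeFloch \cite{DL}, and this condition
gives a sign to the boundary term of the comparison inequality. Our first
result supplies the trace and the condition.

\begin{theo}\label{T1}
Assume \eqref{Hf} and \eqref{Hb}, and let $u$ be an entropy solution. The
normal flux
\[
J(\psi)=\int_Qu\,\partial_t\psi+(f(u)-\nabla w)\cdot\nabla\psi,
\qquad\psi\in C_c^\infty((0,T)\times\R^d),
\]
is a Radon measure on $\Gamma$. Write $J=j\sigma+\Js$, with $\Js$ singular.
There is a measurable function $u^\tau(z)\in I(z)$ such that, for
a.e.~$z\in\Gamma$,

$\bullet$ for every $k\in[0,1]$,
\begin{equation}\label{strong}
\lim_{r\to0}\frac1{r^{d+1}}\int_{Q\cap B_r(z)}
\bigl|\bigl(q(u,k)-q(u^\tau(z),k)\bigr)\cdot n(z)\bigr|=0;
\end{equation}

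$\bullet$ if $g(z,\cdot)$ is not constant on $I(z)=[a,c]$, then
\begin{equation}\label{eff}
\begin{aligned}
&j\ge g(u^\tau)\quad\text{and}\quad j\ge\min\{g(k),\beta_+(k)\}
&&\text{whenever }a\le k<u^\tau,\\
&j\le g(u^\tau)\quad\text{and}\quad j\le\max\{g(k),\beta_-(k)\}
&&\text{whenever }u^\tau<k\le c.
\end{aligned}
\end{equation}
\end{theo}

Theorem \ref{T1} is proved in Section \ref{S2}. Condition \eqref{eff}
describes the effect of the boundary layer. In particular, $j$ can differ from
the convective flux $g(u^\tau)$ only if $u^\tau$ is an endpoint of $I(z)$.

Next we turn to well-posedness. We approximate \eqref{P} by
\begin{equation}\label{Pe}
\begin{cases}
\partial_tu^\eps+\Div\bigl(f(u^\eps)-\nabla\phi_\eps(u^\eps)\bigr)=0,
\qquad u^\eps(0,\cdot)=u_0,\\
\bigl(f(u^\eps)-\nabla\phi_\eps(u^\eps)\bigr)\cdot n
=\beta_\eps(z,u^\eps)\quad\text{on }\Gamma,
\end{cases}
\end{equation}
where
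$\beta_\eps(z,\xi)=b_\eps(z,\xi)+\eps^{-1}[(\xi-k_+)^+-(k_--\xi)^+]$.
Here $\phi_\eps\in C^1(\R)$, $\eps\le\phi_\eps'\le C_\eps$, and
$\phi_\eps\to\phi$ locally uniformly. The function $b_\eps$ is measurable in
$z$ and continuous in $\xi$, with
$b(z,\xi-\eps)\le b_\eps(z,\xi)\le b(z,\xi+\eps)$.

\begin{theo}\label{T2}
Assume \eqref{Hf} and \eqref{Hb}, and also \eqref{Ht} unless $\phi$ is
constant on $[0,1]$. Then \eqref{P} has exactly one entropy solution $u$, and
weak solutions $u^\eps\in L^2(0,T;H^1(\Omega))$ of \eqref{Pe} converge to $u$
in $L^1(Q)$. If $v$ is the entropy solution for data $v_0,\tilde b$ obeying
the same assumptions, with the same $k_\pm$, then for a.e.~$t$
\begin{equation}\label{L1}
\int_\Omega(u-v)^+(t)\le\int_\Omega(u_0-v_0)^+
+\int_0^t\!\!\int_{\partial\Omega}\sup_{k\in\Q\cap[0,1]}(\tilde b-b)^+\,d\sigma.
\end{equation}
\end{theo}

The proof is given in Section \ref{S3}. Three points have no counterpart in
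\cite{CKK}. The diffusive flux has to be shown to vanish at hyperbolic
boundary points (Lemma \ref{Ldiff}). No averaging lemma is available, and we
replace it by a sign property of \emph{weak} traces (Lemma \ref{Lsign}), which
rules out oscillations. Lastly, $\nabla w$ has no strong trace, and we control
it by smoothing the sign function on a scale tied to the width of the boundary
cutoff (Lemma \ref{Lpar}).

In Section \ref{S4} we apply these theorems to conservation laws. There the
restrictions on the graph disappear, and we obtain the existence part of the
theory of \cite{AS}, for Lipschitz fluxes and in the presence of an invariant
interval, with no nonlinearity assumption.

\begin{theo}\label{T3}
Let $\phi=0$ and let $f:\R\to\R^d$ be locally Lipschitz. For
a.e.~$z\in\Gamma$ let $\beta(z,\cdot)$ be any maximal monotone graph. Suppose
that $\beta_\pm(\cdot,k)$ are measurable and that
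\[
\beta_-(z,0)\le g(z,0),\qquad\beta_+(z,1)\ge g(z,1).
\]
Then exactly one Kru\v zkov entropy solution $u:Q\to[0,1]$ with datum $u_0$
has a trace $u^\tau:\Gamma\to[0,1]$, in the sense of \eqref{strong}, such that
a.e.~on $\Gamma$
\begin{equation}\label{effh}
\begin{aligned}
g(u^\tau)&\ge\min\{g(k),\beta_+(k)\}&&\text{for all }k<u^\tau,\\
g(u^\tau)&\le\max\{g(k),\beta_-(k)\}&&\text{for all }k>u^\tau.
\end{aligned}
\end{equation}
It is the limit of the solutions of \eqref{Pe} with $k_-=0$, $k_+=1$, and
$b=\max\{-M,\min\{\beta_+,M\}\}$, where $M>\max_{[0,1]}|f|$.
\end{theo}

For $\beta(z,\cdot)=\{u_b(z)\}\times\R$, \eqref{effh} is the condition of
\cite{BLN}. We do not treat anisotropic diffusion, nor variable obstacles or
variable Dirichlet data in the parabolic range.

\section{Proof of Theorem \ref{T1}}\label{S2}

\subsection{Weak boundary trace}
The existence proof will apply the lemmas of this section to weak limits. We
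therefore work with \emph{process solutions}, as in \cite{EGHM}. These are
measurable maps $u:Q\times(0,1)\to[0,1]$ such that $w=\phi(u)$ does not depend
on the extra variable $\alpha$, and such that Definition \ref{def} holds with
the integrands of $\Lambda_k^\pm$ averaged in $\alpha$. We denote this average
by $\av{\cdot}$ and introduce the kinetic function
\[
\chi(z,\xi)=\av{\un_{u(z)>\xi}},
\]
which is nonincreasing in $\xi$. Replacing $u,f,\phi,\beta$ by $1-u$,
$-f(1-\cdot)$, $-\phi(1-\cdot)$, $-\beta(1-\cdot)$ exchanges the two signs in
\eqref{ent}. We refer to this as \emph{symmetry}.

A \emph{flat} is a maximal nontrivial interval on which $\phi$ is constant.
We set $k(s)=\max\phi^{-1}(s)$ and call $s$ \emph{regular} if $\phi^{-1}(s)$
is a point. Only countably many values are not regular, so $\nabla w=0$
a.e.~where $w$ is not regular. We also put $s_\pm=\phi(k_\pm)$.

In this section test functions have compact support in $(0,T)\times\R^d$.
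The interior inequalities for $k=0$ and $k=1$ give the equation in $Q$. Hence
$J$, with averaged integrand, is supported on $\Gamma$, and
$\Lambda_k^+-\Lambda_k^-=J-g(k)\sigma$. By \eqref{ent}, $\Lambda_k^+$ is a
Radon measure on $(0,T)\times\overline\Omega$ for $k\ge k_-$, and so is
$\Lambda_k^-$ for $k\le k_+$. Taking $k=k_-$ shows that $J$ is a measure, and
then so are all the $\Lambda_k^\pm$. We write
\[
\Lambda_k^\pm=m_k+\gamma_k^\pm,
\]
where $m_k\ge0$ lives on $Q$ and $\gamma_k^\pm$ on $\Gamma$. Then
\begin{equation}\label{gam}
\gamma_k^+-\gamma_k^-=J-g(k)\sigma,\qquad
\gamma_k^+\ge B_k^+\sigma\ \ (k\ge k_-),\qquad
\gamma_k^-\ge B_k^-\sigma\ \ (k\le k_+).
\end{equation}
Let $\ell_k^\pm$ be the density of $\gamma_k^\pm$ with respect to $\sigma$.
The monotonicity of $\beta$ gives
\begin{equation}\label{ell}
\ell_k^+\ge\min\{0,\beta_+(k)-g(k)\},\qquad
\ell_k^-\ge\min\{0,g(k)-\beta_-(k)\},
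\end{equation}
the right-hand sides being $-\infty$ for the values of $k$ excluded in
\eqref{gam}. Since $\beta_-\le\beta_+$, it follows that
\begin{equation}\label{max}
\max\{\ell_k^+,\ell_k^-\}\ge0.
\end{equation}
If $k<k'$ lie in the same flat, the diffusive terms cancel and we have the
kinetic equation
\begin{equation}\label{kin}
(\Lambda_k^+-\Lambda_{k'}^+)(\psi)
=\int_Q\int_k^{k'}\chi\,\bigl(\partial_t\psi+f'(\xi)\cdot\nabla\psi\bigr)\,d\xi.
\end{equation}

The next lemma describes the regular levels. Its interior part is due to
Carrillo \cite{Ca}.

\begin{lemm}\label{Llev}
Let $\Psi(s,t,x)$ be bounded and compactly supported in
$\R\times(0,T)\times\R^d$, piecewise continuous in $s$, and smooth in $(t,x)$
with bounded derivatives. Put
\[
P=\int_{-\infty}^w\Psi\,ds,\qquad
\Theta=\int_\R\av{(u-k(s))^+}\,\partial_t\Psi\,ds,\qquad
\Pi_s=\gamma^+_{k(s)}+g(k(s))\un_{w^\tau>s}\,\sigma.
\]
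Then
\begin{align}
\int_\R m_{k(s)}(\Psi(s,\cdot))\,ds&=\int_Q\Psi(w,\cdot)|\nabla w|^2,\label{diss}\\
\int_Q\Theta+(\av{f(u)}-\nabla w)\cdot\nabla P&=\int_\R\Pi_s(\Psi(s,\cdot))\,ds.
\label{green}
\end{align}
Moreover, for regular $s\ne s_-$,
\begin{equation}\label{Pi}
\Pi_s\ge b(z,a(z)-)\un_{w^\tau>s}\,\sigma\ \text{ if }s>s_-,\qquad
\Pi_s\ge j\un_{w^\tau>s}\,\sigma-|\Js|\ \text{ if }s<s_+.
\end{equation}
\end{lemm}

\begin{proof}
For regular $s$ we have $\av{q(u,k(s))}=\un_{w>s}(\av{f(u)}-f(k(s)))$. Also
\[
\int_{-\infty}^w\nabla_x\Psi\,ds=\nabla P-\Psi(w,\cdot)\nabla w,\qquad
\av{f(u)}\cdot\nabla w=f(k(w))\cdot\nabla w\quad\text{a.e.}
\]
Applying the divergence theorem to $\int_{-\infty}^wf(k(s))\Psi\,ds$, we find
\begin{multline}\label{lev}
\int_\R\Lambda^+_{k(s)}(\Psi(s,\cdot))\,ds
=\int_Q\Theta+(\av{f(u)}-\nabla w)\cdot\nabla P\\
+\int_Q\Psi(w,\cdot)|\nabla w|^2
-\int_\Gamma\int_{-\infty}^{w^\tau}g(k(s))\Psi\,ds.
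\end{multline}
Take first $\Psi=H'(s)\psi$, with $\psi\in C_c^\infty(Q)$, $H'\in C_c(\R)$,
and $H(-\infty)=0$. The mean $\bar u=\av{u}$ satisfies $\phi(\bar u)=w$ and
$\partial_t\bar u\in L^2(0,T;H^{-1}(\Omega))$. For such functions the chain
rule of \cite{AL}, \cite[Lemma 4]{Ca} reads
\[
\int_0^T\bigl(\partial_t\bar u,H(w)\psi\bigr)_{H^{-1},H^1_0}\,dt
=-\int_Q\partial_t\psi\int_{-\infty}^{\bar u}H(\phi(\xi))\,d\xi.
\]
The right-hand side equals $-\int_Q\Theta$, because the inner integral is
affine on each flat. So the first integral on the right of \eqref{lev}
vanishes, and \eqref{diss} holds for these $\Psi$. Both sides of \eqref{diss}
are measures on $\R\times Q$, hence it holds in general. Subtracting it from
\eqref{lev} gives \eqref{green}.

Let $s>s_-$ and $k=k(s)$. Then $B_k^+=0$ where $w^\tau\le s$, and
$B_k^+\ge b(a-)-g(k)$ where $w^\tau>s$. This is the first bound in \eqref{Pi}.
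Let now $s<s_+$. Then $\gamma_k^+\ge B_k^-\sigma+J-g(k)\sigma$, and $B_k^-=0$
where $w^\tau>s$. This bounds the singular part of $\Pi_s$, and its density on
$\{w^\tau>s\}$. On $\{w^\tau\le s\}$ the density is nonnegative by the first
bound if $s>s_-$, and this set is null if $s<s_-$.
\end{proof}

We now perform the blow-up. Let $K$ consist of the rationals and the endpoints
of the flats. Almost every $z\in\Gamma$ has the following properties.
\begin{itemize}
\item[(i)] As $r\to0$, $(Q-z)/r$ converges to the half-space
$\HH=\{(y_0,y'):y'\cdot n(z)<0\}$, and the rescaled measures $r^{-d}\sigma$
converge to Lebesgue measure on $\partial\HH$.
\item[(ii)] For $k\in K$ we have
$|\Lambda_k^\pm-\ell_k^\pm(z)\sigma|(B_r(z))=o(r^d)$, and in particular
$m_k(B_r(z))=o(r^d)$. The relations \eqref{gam}--\eqref{max} between densities
hold at $z$.
\item[(iii)] The mean of $|w-w^\tau(z)|$ over $Q\cap B_r(z)$ tends to $0$.
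\end{itemize}
Properties (i) and (ii) follow from Rademacher's theorem and the
differentiation of measures. In graph coordinates, the mean in (iii) is bounded
by a multiple of
\[
r^{-d}\int_{\Gamma\cap B_{Cr}(z)}|w^\tau-w^\tau(z)|
+r^{-d}\int_{Q\cap B_{Cr}(z)}|\nabla w|.
\]
This tends to zero for a.e.~$z$, since $|\nabla w|\,dz$ is singular with
respect to $\sigma$. From now on $z$ is a point with these properties, and
\[
N=N(z)=\{\xi\in I(z):g'(\xi)\ne0\}.
\]

\begin{lemm}\label{Lweak}
There is a nonincreasing function $X=X(z,\cdot):\R\to[0,1]$, equal to $1$ for
$\xi<a$ and to $0$ for $\xi>c$, with the following property. Every
weak-$\star$ limit $\chi_\infty$ of $\chi(z+ry,\xi)$, as $r\to0$, equals
$X(\xi)$ for a.e.~$(y,\xi)$ with $y\in\HH$ and $\xi\in N\cup(\R\setminus I(z))$.
If $k<k'$ belong to $K$ and to the same flat, then
\begin{equation}\label{ellX}
\ell_k^+-\ell_{k'}^+=\int_k^{k'}g'X\,d\xi,\qquad
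\ell_{k'}^--\ell_k^-=\int_k^{k'}g'(1-X)\,d\xi.
\end{equation}
\end{lemm}

\begin{proof}
Outside $I(z)$ the value of $\chi_\infty$ is given by (iii). Insert
$\psi((\cdot-z)/r)$ into \eqref{kin}, divide by $r^d$, and use (i) and (ii):
\[
\int_k^{k'}\!\int_\HH\chi_\infty(\partial_t\psi+f'(\xi)\cdot\nabla\psi)\,dy\,d\xi
=(\ell_k^+-\ell_{k'}^+)\int_{\partial\HH}\psi.
\]
Hence for a.e.~$\xi$ in the flat there is a number $e(\xi)$, independent of
the subsequence, such that
\[
\int_\HH\chi_\infty(\partial_t\psi+f'(\xi)\cdot\nabla\psi)\,dy
=e(\xi)\int_{\partial\HH}\psi\quad\text{for all }\psi.
\]
If $g'(\xi)\ne0$, the lines with direction $(1,f'(\xi))$ cross $\partial\HH$,
and so $\chi_\infty(\cdot,\xi)=e(\xi)/g'(\xi)$. If $g'(\xi)=0$, we stretch
$\psi$ along $\partial\HH$ by a factor $R\to\infty$. The left-hand side is
$O(R^{d-1})$, so $e(\xi)=0$. We may therefore take for $X$ the mean of one
limit $\chi_\infty$ over $\HH\cap B_1$. Then $e=g'X$, which gives the first
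formula in \eqref{ellX}. The second follows from \eqref{gam}.
\end{proof}

Only $g'X$ is determined by $u$, and only this product matters below. It is
convenient to view $X$ as the law of a random variable $U\in I(z)$, through
$\mathbb P(U>\xi)=X(\xi)$.

\subsection{The diffusive flux}
Suppose that $I(z)$ is a flat. The numbers $\ell_c^+$ and $\ell_a^-$ are the
diffusive fluxes coming from above and from below $I(z)$.

\begin{lemm}\label{Ldiff}
Let $a<c$. Then $\ell_c^+\ge0$, and $\ell_c^+=0$ unless $X=1$ a.e.~on $N$.
Likewise $\ell_a^-\ge0$, and $\ell_a^-=0$ unless $X=0$ a.e.~on $N$.
\end{lemm}

\begin{proof}
By symmetry we only consider $\ell_c^+$. Since $c\ge k_-$ and $B_c^+(z)=0$, it
is nonnegative. Assume that $\nu:=\int_N(1-X)\,d\xi>0$. Write $z=(t_0,x_0)$ and
\[
W=(w-\phi(c))^+,\qquad C_r=(t_0-r,t_0+r)\times(\Omega\cap B_r(x_0)).
\]

\emph{Step 1: an energy estimate.} Use
$\Psi=\un_{\phi(c)<s<\phi(1)}\psi^2$ in \eqref{green}, where $\psi$ is a
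standard cutoff between $C_r$ and $C_{2r}$. Then $P=W\psi^2$ and
$|\Theta|\le W|\partial_t\psi^2|$. By \eqref{Pi} the right-hand side of
\eqref{green} is at least $-M\int_\Gamma W\psi^2$, and
$\int_\Gamma W\psi^2\le C\int_Q(|\nabla(W\psi^2)|+W\psi^2)$ by the trace
inequality. Young's inequality now yields
\begin{equation}\label{cacc}
\int_{C_r}|\nabla W|^2\le C\Bigl(r^{-2}\int_{C_{2r}}W^2+r^{d+1}\Bigr).
\end{equation}

\emph{Step 2: $W$ vanishes on a substantial set at every time.} Let $B$ be a
ball compactly contained in $\{y'\cdot n<0\}$. Choose
$\vartheta\in C_c^\infty(B;[0,1])$ with $\int\vartheta\ge|B|/2$, and set
\[
e_r(y_0)=\int\vartheta(y')\int_a^c\bigl(1-\chi(z+ry,\xi)\bigr)\,d\xi\,dy',
\qquad|y_0|<1.
\]
By \eqref{kin} and (ii), $e_r'$ is the sum of a function bounded uniformly in
$r$ and a measure of mass $o(1)$. So every sequence $r\to0$ has a subsequence
along which $e_r$ converges in $L^\infty(-1,1)$. By Lemma \ref{Lweak} the limit
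is at least $\nu|B|/2$. The inner integral is at most $1$, and it vanishes
where $W>0$. Hence, for small $r$ and a.e.~$t$ with $|t-t_0|<r$,
\begin{equation}\label{dens}
\bigl|\{y'\in B:W(t,x_0+ry')=0\}\bigr|\ge\nu|B|/4.
\end{equation}

\emph{Step 3: decay.} Fix a small $\varrho>0$ and a maximal
$\varrho/4$-separated set $\{y_i\}$ in
$\{y'\in B_2:y'\cdot n\le-\varrho/2\}$. For small $r$ the balls
$B_{\varrho r}(x_0+ry_i)$ cover $\Omega\cap B_r(x_0)$, and \eqref{dens} holds
for each $B=B_{\varrho/4}(y_i)$. Since $\Omega$ is Lipschitz, Poincar\'e's
inequality gives
\[
\int_{\Omega\cap B_{\varrho r}(x_0+ry_i)}W(t)^2
\le\frac C\nu(\varrho r)^2
\int_{\Omega\cap B_{L\varrho r}(x_0+ry_i)}|\nabla W(t)|^2,
\]
with $C$ and $L$ depending only on $\Omega$. The enlarged balls have overlap
bounded independently of $\varrho$, and they lie in $B_{3r}(x_0)$ if
$L\varrho\le1$. Sum over $i$, integrate in $t$, and apply \eqref{cacc}. The
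quantity $\mathcal E(r)=r^{-d-3}\int_{C_r}W^2$ then satisfies
\[
\mathcal E(r)\le C_0\varrho^2\bigl(\mathcal E(6r)+1\bigr)
\quad\text{for }r<r_0(\varrho),
\]
where $C_0$ does not depend on $\varrho$. One choice with
$C_0\varrho^2\le1/2$ shows that $\mathcal E$ is bounded. Letting $r\to0$ and
then $\varrho\to0$, we get $\mathcal E(r)\to0$.

Thus $W(z+ry)/r\to0$ in $L^2_{\rm loc}$. Its gradient $(\nabla W)(z+ry)$,
extended by zero outside the rescaled domain, is bounded in $L^2_{\rm loc}$ by
\eqref{cacc}. It therefore tends weakly to zero. By (iii), the blow-ups of
$\av{(u-c)^+}$ and $\av{q(u,c)}$ also tend to zero. Consequently
$r^{-d}\Lambda_c^+(\psi((\cdot-z)/r))\to0$ for every $\psi$, and $\ell_c^+=0$
by (ii).
\end{proof}

We call $z$ \emph{saturated} if $X=1$ a.e.~on $N$ or $X=0$ a.e.~on $N$. If $z$
is not saturated, then $a<c$ and $\ell_c^+=\ell_a^-=0$. So \eqref{max},
\eqref{ellX}, and continuity in $k$ give
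\begin{equation}\label{alt}
\max\Bigl\{\int_k^cg'X\,d\xi,\ \int_a^kg'(1-X)\,d\xi\Bigr\}\ge0
\quad\text{for all }k\in[a,c].
\end{equation}
The following consequence is our substitute for the averaging lemma.

\begin{lemm}\label{Lsign}
For a.e.~$z\in\Gamma$ we have $\int_0^1g'X(1-X)\,d\xi\ge0$.
\end{lemm}

\begin{proof}
The integral vanishes if $z$ is saturated, so assume \eqref{alt}. Put
\[
\bar g=\E g(U),\qquad G(k)=\E\bigl[\un_{U>k}(g(U)-\bar g)\bigr].
\]
If $g(k)=\bar g$, both integrals in \eqref{alt} equal $G(k)$, and hence
$G(k)\ge0$. We claim that $G\ge0$ on all of $[a,c]$.

If $g(k)>\bar g$, let $k'$ be the first point of $(k,c]$ where $g=\bar g$, or
$k'=c$ if there is none. Then $g\ge\bar g$ on $(k,k']$, so
$G(k)\ge G(k')\ge0$. If $g(k)<\bar g$, we use
$G(k)=\E[\un_{U\le k}(\bar g-g(U))]$. This is nonnegative if $g<\bar g$ on
$[a,k]$. Otherwise it is at least $G(k')\ge0$, where $k'$ is the last point of
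$[a,k)$ with $g(k')=\bar g$. The claim follows. Also $G(a-)=0$.

If $U'$ is an independent copy of $U$, then
\[
\int_0^1g'X(1-X)\,d\xi=\E\bigl[\un_{U>U'}(g(U)-g(U'))\bigr]
=\E G(U')+\E G(U-)\ge0.\qedhere
\]
\end{proof}

\subsection{Strong boundary trace}
We fix cutoffs $\zeta_\delta\in C_c^\infty(\Omega;[0,1])$, equal to $1$ at
distance greater than $\delta$ from $\partial\Omega$, with
$|\nabla\zeta_\delta|\le C/\delta$ and $|D^2\zeta_\delta|\le C/\delta^2$. The
set $\{\zeta_\delta<1\}\cap\Omega$ has measure at most $C\delta$.

We also need a splitting of the flux. For every $\eta>0$ there are finitely
many flats $[a_i,c_i]$ and a Lipschitz map $F:\R\to\R^d$ such that, on $[0,1]$,
\begin{equation}\label{split}
f=\sum_if_i+F\circ\phi+R,\qquad|R|\le\eta,\qquad
f_i(\xi)=\int_{a_i}^{c_i}\un_{\xi'<\xi}\,f'(\xi')\,d\xi'.
\end{equation}
Indeed, once the longest flats are removed, $f^0=f-\sum f_i$ oscillates by at
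most $\eta/2$ on each level set of $\phi$. By compactness there is $\eta'>0$
such that $|\phi(\xi)-\phi(\xi')|<\eta'$ implies
$|f^0(\xi)-f^0(\xi')|<\eta$. We take for $F$ a mollification of $f^0(k(s))$ at
scale $\eta'$.

The next proof uses the one-sided mollifiers of Imbert and Vovelle \cite{IV}.

\begin{lemm}\label{Lprod}
Let $\chi,\tilde\chi$ belong to two process solutions, possibly for different
graphs. Let $A$ be $[0,1]$ or a closed subinterval of a flat. For $\psi\ge0$,
\begin{equation}\label{prod}
\liminf_{\delta\to0}\ -\int_Q\psi\int_A\chi(1-\tilde\chi)f'\,d\xi\cdot\nabla\zeta_\delta
\ \ge\ \int_\Gamma\psi\int_Ag'X(1-\tilde X)\,d\xi.
\end{equation}
\end{lemm}

\begin{proof}
Let first $A=[k_1,k_2]$ lie in a flat. By a partition of unity we may assume
that $\psi$ is supported in one boundary chart. Take a smooth probability
density $\rho(y_0,y')$ with compact support and with $y'$ in an open cone that
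points into $\Omega$ throughout the chart. The function
\[
\chi_\eps(z,\xi)=\int\chi(z+\eps y,\xi)\rho(y)\,dy
\]
is smooth in $z$ up to $\Gamma$ and nonincreasing in $\xi$. Let
$\mu_\eps(z,\xi)\ge0$ be the same mollification of $m_\xi$. By \eqref{kin},
$(\partial_t+f'\cdot\nabla)\chi_\eps=\partial_\xi\mu_\eps$ on $A$. Integrating
by parts in $\xi$ and using the monotonicity, we obtain
\begin{align*}
\int_A(\partial_t+f'\cdot\nabla)\bigl[\chi_\eps(1-\tilde\chi_\eps)\bigr]\,d\xi
&=\int_A\bigl[(1-\tilde\chi_\eps)\partial_\xi\mu_\eps
-\chi_\eps\partial_\xi\tilde\mu_\eps\bigr]\,d\xi\\
&\le\mu_\eps(\cdot,k_2)+\tilde\mu_\eps(\cdot,k_1).
\end{align*}
Multiply by $\psi(1-\zeta_\delta)$, integrate over $Q$, and let $\eps\to0$.
For a.e.~$z\in\Gamma$, Lemma \ref{Lweak} and Helly's theorem show that
$g'\chi_\eps(1-\tilde\chi_\eps)\to g'X(1-\tilde X)$ in $L^1(A)$. Therefore
\begin{multline*}
\int_\Gamma\psi\int_Ag'X(1-\tilde X)\,d\xi
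\le-\int_Q\psi\int_A\chi(1-\tilde\chi)f'\,d\xi\cdot\nabla\zeta_\delta\\
+C\delta+\int_Q\psi(1-\zeta_\delta)\,d(m_{k_2}+\tilde m_{k_1}).
\end{multline*}
The last two terms vanish as $\delta\to0$.

For $A=[0,1]$ we use \eqref{split}. Since $q(u,v)=f(\max\{u,v\})-f(v)$,
\[
\int_0^1\chi(1-\tilde\chi)f'\,d\xi
=\sum_i\int_{a_i}^{c_i}\chi(1-\tilde\chi)f'\,d\xi
+F(\max\{w,\tw\})-F(\tw)+O(\eta).
\]
The normal component of this formula holds on $\Gamma$, with
$X,\tilde X,w^\tau,\tw^\tau$. The terms of the sum were treated above. The
terms with $F$ lie in $L^2(0,T;H^1(\Omega))$, and the divergence theorem gives
equality for them. The error is at most $C\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have already seen that $J$ is a measure. Now $u$ does not depend on
$\alpha$, so $\chi(1-\chi)=0$. Apply \eqref{prod} with $\tilde\chi=\chi$ to all
subintervals of flats with endpoints in $K$. For a.e.~$z$ we get
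$g'X(1-X)\le0$ for a.e.~$\xi$.

Let $\xi_1\le\xi_2$ be the endpoints of the interval where $0<X<1$, if it is
not empty. Then $g$ is nonincreasing on $[\xi_1,\xi_2]$. If
$g(\xi_1)>g(\xi_2)$, the point $z$ is not saturated. Choosing
$k\in(\xi_1,\xi_2)$ with $g(\xi_1)>g(k)>g(\xi_2)$ makes both integrals in
\eqref{alt} negative, a contradiction. Thus $X\in\{0,1\}$ a.e.~on $N$.

Set $u^\tau=a$ if $X=0$ a.e.~on $N$. Otherwise set $u^\tau=c$ if $X=1$ a.e.~on
$N$, and $u^\tau=\operatorname{ess\,sup}\{\xi\in N:X(\xi)=1\}$ in the remaining
case. This function is measurable, and $g'X=g'\un_{\xi<u^\tau}$ a.e. The
integrand in \eqref{strong} is at most
$\int_0^1|g'|\,|\chi-\un_{\xi<u^\tau}|\,d\xi$. This expression is affine in
$\chi\in[0,1]$, so \eqref{strong} follows from Lemma \ref{Lweak}.

Finally, let $|N|>0$ and $u^\tau>a$. Lemma \ref{Ldiff} gives $\ell_a^-=0$. By
\eqref{gam} and \eqref{ellX},
\[
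j=g(a)+\ell_a^+=g(u^\tau)+\ell_c^+\ge g(u^\tau).
\]
For $k\in K\cap[a,u^\tau)$ we have $\ell_k^-=0$ by \eqref{ellX}, so
$j-g(k)=\ell_k^+$. Then \eqref{ell} gives $j\ge\min\{g(k),\beta_+(k)\}$, and
approximation from the right extends this to all $k\in[a,u^\tau)$. The second
line of \eqref{eff} is proved in the same way, because $u^\tau<c$ implies
$\ell_c^+=0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

We fix a smooth nondecreasing function $H$ with $H=0$ on $(-\infty,0]$, $H=1$
on $[1,\infty)$, and $H'\le2$, and we put $H_\lambda=H(\cdot/\lambda)$.

Both parts of the proof start from Carrillo's interior inequality \cite{Ca}.
We recall the argument, since we need it for process solutions. Averages
involving two solutions are taken over independent variables $\alpha,\alpha'$.

\begin{lemm}\label{Lkato}
Let $u,v$ be process solutions, $w=\phi(u)$, and $\tw=\phi(v)$. Then
\begin{equation}\label{kato}
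\int_Q\av{(u-v)^+}\partial_t\psi
+\bigl[\av{q(u,v)}-\nabla(w-\tw)^+\bigr]\cdot\nabla\psi\ge0
\end{equation}
for all $0\le\psi\in C_c^\infty(Q)$. Moreover,
$\operatorname*{ess\,lim}_{t\to0}\int_\Omega\av{|u(t)-u_0|}=0$.
\end{lemm}

\begin{proof}
For $\psi\in C_c^\infty(Q)$ the map $k\mapsto m_k(\psi)=\Lambda_k^+(\psi)$ is
continuous and bounded by $C\|\psi\|_{C^1}$. If $\phi(k)$ is regular,
\eqref{diss} thus shows that $m_k(\psi)$ is the bounded limit, as
$\lambda\to0$, of $\int_QH_\lambda'(\pm(w-\phi(k)))|\nabla w|^2\psi$, with
either sign.

Take $0\le\psi(z,z')\in C_c^\infty(Q\times Q)$ and $Y=w(z)-\tw(z')$. Add
$\Lambda_k^+$ for $u$ with $k=v(z')$ to $\Lambda_k^-$ for $v$ with $k=u(z)$.
Discarding the nonregular levels, on which the gradients vanish, we get
\begin{multline*}
\iint\av{(u-v)^+}(\partial_t+\partial_{t'})\psi
+\av{q(u,v)}\cdot(\nabla+\nabla')\psi
-\nabla Y^+\!\cdot\nabla\psi-\nabla'Y^+\!\cdot\nabla'\psi\\
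\ge\lim_{\lambda\to0}2\iint H_\lambda'(Y)\nabla w\cdot\nabla'\tw\,\psi
=\iint\nabla'Y^+\!\cdot\nabla\psi+\nabla Y^+\!\cdot\nabla'\psi.
\end{multline*}
For the last equality we integrate by parts once in $x$ and once in $x'$. The
diffusive terms combine into $(\nabla+\nabla')Y^+\cdot(\nabla+\nabla')\psi$.
Concentrating $\psi$ on the diagonal gives \eqref{kato}.

By \eqref{ent},
$\operatorname*{ess\,limsup}_{t\to0}\int\av{|u(t)-k|}\vartheta
\le\int|u_0-k|\vartheta$ for every $k$ and $0\le\vartheta\in C_c^\infty(\Omega)$.
The last assertion follows by approximating $u_0$ with step functions.
\end{proof}

\subsection{Existence proof}
Problem \eqref{Pe} is uniformly parabolic. It has a weak solution
$u^\eps\in L^2(0,T;H^1(\Omega))$ with
$\partial_tu^\eps\in L^2(0,T;H^1(\Omega)')$. This follows from Schauder's
theorem in $L^2(0,T;H^{3/4}(\Omega))$, after freezing the coefficients and
truncating $\beta_\eps$ at a high level; by the bound below, the truncation is
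inactive.

Let $w^\eps=\phi_\eps(u^\eps)$, and define $\Lambda_k^{\eps,+}$ with $u^\eps$
and $\phi_\eps$. Testing with $H_\lambda(u^\eps-k)\psi$ and letting
$\lambda\to0$, we find for $\psi\ge0$
\begin{equation}\label{ente}
\Lambda_k^{\eps,+}(\psi)+\int_\Omega(u_0-k)^+\psi(0,\cdot)
\ge\int_\Gamma\un_{u^\eps>k}\bigl(\beta_\eps(u^\eps)-g(k)\bigr)\psi.
\end{equation}
The symmetric inequality also holds. Take $\psi=\psi(t)$. The choice
$k=1+C_1\eps$, with $C_1=M+\max|f|$, gives $u^\eps\le1+C_1\eps$, and likewise
$u^\eps\ge-C_1\eps$. The choices $k=k_\pm$ give
\begin{equation}\label{pen}
\int_\Gamma\operatorname{dist}(u^\eps,[k_-,k_+])\le C\eps.
\end{equation}

Next test \eqref{Pe} with $w^\eps-\phi_\eps(k_-)$. The penalty term has the
good sign, so $w^\eps$ is bounded in $L^2(0,T;H^1(\Omega))$. Hence
$\partial_tu^\eps$ is bounded in $L^2(0,T;H^{-1}(\Omega))$. For
$0\le\vartheta\in C_c^\infty(\Omega)$ it follows that
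\[
\int_0^{T-h}\!\!\int_\Omega\bigl(u^\eps(t+h)-u^\eps(t)\bigr)
\bigl(w^\eps(t+h)-w^\eps(t)\bigr)\vartheta\le C_\vartheta h.
\]
The $\phi_\eps$ are monotone and, as $\eps\to0$, uniformly close to $\phi$.
So this estimate controls the time translates of $w^\eps$, and every sequence
$\eps\to0$ has a subsequence along which $w^\eps\to w$ in $L^2(Q)$. The
inequality
$\|\cdot\|_{L^2(\partial\Omega)}^2\le C\|\cdot\|_{L^2}\|\cdot\|_{H^1}$ gives
convergence of the traces in $L^2(\Gamma)$. Passing to a further subsequence,
we may assume the following:
\begin{itemize}
\item $w^\eps\to w^\tau$ and $\operatorname{dist}(u^\eps,[k_-,k_+])\to0$
a.e.~on $\Gamma$, by \eqref{pen};
\item $u^\eps$ generates a Young measure, which we represent by a map
$u(t,x,\alpha)\in[0,1]$ with $\phi(u)=w$.
\end{itemize}

\begin{lemm}\label{Lproc}
The map $u$ is a process solution.
\end{lemm}

\begin{proof}
For a.e.~$z\in\Gamma$, all cluster points of $u^\eps(z)$ lie in the compact set
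$S=I(z)\cap[k_-,k_+]$, which is therefore not empty. The left-hand side of
\eqref{ente} converges to that of \eqref{ent}, and the limit is continuous in
$k$. This settles the test functions that vanish near $\Gamma$.

Let $k'>k\ge k_-$. The boundary integrand in \eqref{ente} at level $k'$ is
bounded below uniformly in $\eps$. Its lower limit at $z$ is at least the
infimum $\hat B_{k'}(z)$ of the following numbers: $0$, if $S$ contains a point
$\xi\le k'$, and $b(\xi-)-g(k')$, for $\xi\in S$ with $\xi\ge k'$.

We have $\liminf_{k'\downarrow k}\hat B_{k'}\ge B_k^+$. Indeed,
$b(\xi-)\in\beta(\xi)$ for $\xi\in S$. Moreover, either $\min S\le k$, and then
$B_k^+\le0$, or the number $0$ is absent from the list for $k'$ close to $k$.
Fatou's lemma, applied as $\eps\to0$ and again as $k'\downarrow k$, gives
\eqref{ent} with the upper sign. The lower sign follows by symmetry.
\end{proof}

Now apply \eqref{kato} with $v=u$ and $\psi=\theta(t)\zeta_\delta(x)$, where
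$0\le\theta\in C_c^\infty(0,T)$. The diffusive term is absent. Lemmas
\ref{Lprod} and \ref{Lsign} give
\[
\int_Q\theta'\int_0^1\chi(1-\chi)\,d\xi
\ge\int_\Gamma\theta\int_0^1g'X(1-X)\,d\xi\ge0.
\]
Thus $\int_\Omega\int_0^1\chi(1-\chi)\,d\xi\,dx$ is essentially nonincreasing
in time. It is at most $\int_\Omega\av{|u(t)-u_0|}$, which tends to zero as
$t\to0$. Hence $\chi(1-\chi)=0$, and $u$ does not depend on $\alpha$. So $u$ is
an entropy solution, and the subsequence converges to it in $L^1(Q)$.
Convergence of the whole family will follow from uniqueness.

\subsection{Uniqueness proof}
Let $u,v$ be as in Theorem \ref{T2}. Objects belonging to $v$ carry a tilde.
Following Otto \cite{Ot2}, we double only the time variable. We evaluate $u$ at
$(t,x)$ and $v$ at $(t',x)$, and put
\begin{gather*}
Q_2=(0,T)^2\times\Omega,\qquad\Gamma_2=(0,T)^2\times\partial\Omega,\qquad
Y=w(t,x)-\tw(t',x),\\
D(t,t',x)=\sup_{k\in\Q\cap[0,1]}\bigl(\tilde b(t',x,k)-b(t,x,k)\bigr)^+.
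\end{gather*}
The measure $\mathcal S=|\Js|\otimes dt'+dt\otimes|\tilde J^{\mathrm{sing}}|$
is singular with respect to the surface measure of $\Gamma_2$. We first show
that the effective boundary condition is monotone.

\begin{lemm}\label{Lmono}
Almost everywhere on $\Gamma_2$, the inequality $Y^\tau>0$ implies
$b(a-)-\tilde b(\tilde c+)\ge-D$. Almost everywhere on the set
\[
E=\{Y^\tau=0,\ u^\tau>v^\tau,\ g(u^\tau)<g(v^\tau)\}
\]
we have $j-\tilde\jmath\ge-D$.
\end{lemm}

\begin{proof}
For the first assertion, compare $b$ and $\tilde b$ at a rational point of
$(\tilde c,a)$.

On $E$ the two traces lie in the same flat, and $g$ is not constant there.
Suppose that $j<\tilde\jmath-D$. By \eqref{eff},
$g(u^\tau)\le j<\tilde\jmath\le g(v^\tau)$. So there is a rational
$k\in(v^\tau,u^\tau)$ with $j<g(k)<\tilde\jmath$. Using \eqref{eff} again, we
get $\beta_+(k)\le j$ and $\tilde\jmath\le\tilde\beta_-(k)$. This forces
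$k_-<k<k_+$, and then $b(k)\le j<\tilde\jmath-D\le\tilde b(k)-D$. This
contradicts the definition of $D$.
\end{proof}

We come to the diffusive part of the boundary term. For $\kappa\in\{0,1\}$ we
define functions on $\Gamma_2$ by
\begin{align*}
&y_0=b(a-),&&\tilde y_0=\tilde b(\tilde c+),&&p^0=\un_{Y^\tau>0},\\
&y_1=j,&&\tilde y_1=\tilde\jmath,&&p^1=\un_{Y^\tau\ge0}.
\end{align*}

\begin{lemm}\label{Lpar}
For $\kappa\in\{0,1\}$ and $0\le\psi\in C_c^\infty((0,T)^2\times\R^d)$,
\begin{equation}\label{par}
\liminf_{\delta\to0}\int_{Q_2}\psi\,\nabla Y^+\cdot\nabla\zeta_\delta
\ge\int_{\Gamma_2}\psi\,p^\kappa\bigl(y_\kappa-\tilde y_\kappa-g(u^\tau)+g(v^\tau)\bigr)
-\kappa\int\psi\,d\mathcal S.
\end{equation}
\end{lemm}

\begin{proof}
Fix $\eta\in(0,1)$ and set
\[
\lambda=\eta\delta,\qquad p=H_\lambda(Y+\kappa\lambda),\qquad
\Phi=\psi(1-\zeta_\delta).
\]
Below, $C$ is independent of $\eta$ and $\delta$, and $o(1)$ tends to zero
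with $\delta$ for fixed $\eta$.

\emph{Step 1: the total flux.} Fix $t'$. The function $\tw(t',\cdot)$ is the
sum of its truncation to $[s_-,s_+]$ and an element of $H_0^1(\Omega)$. It is
therefore an $H^1$ limit of uniformly bounded smooth functions $\omega$ with
$s_-\le\omega\le s_+$ on $\partial\Omega$. Use
$\Psi=H_\lambda'(s-\omega+\kappa\lambda)\Phi$ in \eqref{green}. Then
$\int_Q|\Theta|\le C\delta$. On $\Gamma$, the function $\Psi$ vanishes for
$s\le s_-$ if $\kappa=0$, and for $s\ge s_+$ if $\kappa=1$. So the
corresponding bound in \eqref{Pi} applies. Let $\omega\to\tw(t',\cdot)$,
integrate in $t'$, and add the symmetric inequality for $v$. The outcome is
\begin{equation}\label{st1}
\int_{Q_2}\bigl(f(u)-f(v)-\nabla Y\bigr)\cdot\nabla(p\Phi)
\ge\int_{\Gamma_2}(y_\kappa-\tilde y_\kappa)p\psi
-\kappa\int\psi\,d\mathcal S-C\delta.
\end{equation}

\emph{Step 2: the convective flux.} We claim that
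\begin{equation}\label{st2}
\Bigl|\int_{Q_2}f(u)\cdot\nabla(p\Phi)-\int_{\Gamma_2}g(u^\tau)p\psi\Bigr|
\le\eta\int_{Q_2}\Phi|\nabla p|+C\eta+o(1),
\end{equation}
and that the same holds for $v$. We use \eqref{split}. The remainder $R$
contributes the first two terms on the right. For $F(w)$, the divergence
theorem leaves the error $\int p\,\Phi\Div F(w)=o(1)$.

To treat $f_i$, let $s_i=\phi(a_i)$. Let $p_i$ and $p_i^+$ be obtained from $p$
by replacing $w$ with $s_i$ and with $\max\{w,s_i\}$, respectively. On the sets
$\{w<s_i\}$, $\{w=s_i\}$, and $\{w>s_i\}$ one checks separately that
\begin{equation}\label{pi}
f_i(u)\cdot\nabla(p\Phi)=f_i(u)\cdot\nabla(p_i\Phi)
+f_i(c_i)\cdot\nabla\bigl((p_i^+-p_i)\Phi\bigr)\quad\text{a.e.}
\end{equation}
The last term integrates to $\int_{\Gamma_2}f_i(c_i)\cdot n\,(p_i^+-p_i)\psi$.

For the other term we use \eqref{kin} with $k=a_i$ and $k'=c_i$. The field
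appearing there is bounded. Testing with functions multiplied by
$1-\zeta_{\delta'}$ and letting $\delta'\to0$ shows that
$|\gamma_{a_i}^+-\gamma_{c_i}^+|\le C\sigma$. By \eqref{ellX}, this boundary
measure is thus $f_i(u^\tau)\cdot n\,\sigma$. Now $p_i$ does not depend on $t$.
For a.e.~$t'$ it is an $H^1(\Omega)$ limit of smooth functions with values in
$[0,1]$. Hence
\begin{multline*}
\Bigl|\int_{Q_2}f_i(u)\cdot\nabla(p_i\Phi)
-\int_{\Gamma_2}f_i(u^\tau)\cdot n\,p_i\psi\Bigr|\\
\le C\delta+\int\Phi\,d(m_{a_i}+m_{c_i})\,dt'=o(1).
\end{multline*}
The case distinction used for \eqref{pi} shows that the two boundary terms add
up to $\int_{\Gamma_2}f_i(u^\tau)\cdot n\,p\psi$. This proves \eqref{st2}, and
the proof for $v$ is the same.

\emph{Step 3: choice of scales.} We have
\[
-\nabla Y\cdot\nabla(p\Phi)=p\psi\nabla Y\cdot\nabla\zeta_\delta
-\Phi\nabla Y\cdot\nabla p-p(1-\zeta_\delta)\nabla Y\cdot\nabla\psi.
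\]
The integral of the last term is $o(1)$. Since $H'\le2$, we have
$\nabla Y\cdot\nabla p\ge\frac\lambda2|\nabla p|^2$, and so
\[
\int_{Q_2}\Phi\bigl(\nabla Y\cdot\nabla p-2\eta|\nabla p|\bigr)
\ge-\frac{2\eta^2}\lambda\int_{Q_2}\Phi\ge-C\eta.
\]
Together with \eqref{st1} and \eqref{st2}, this gives
\begin{multline*}
\int_{Q_2}\psi\,p\nabla Y\cdot\nabla\zeta_\delta
\ge\int_{\Gamma_2}\psi\,p\bigl(y_\kappa-\tilde y_\kappa-g(u^\tau)+g(v^\tau)\bigr)\\
-\kappa\int\psi\,d\mathcal S-C\eta-o(1).
\end{multline*}
Finally, $p\nabla Y=\nabla h(Y)$, where
$h(r)=\int_{-\infty}^rH_\lambda(r'+\kappa\lambda)\,dr'$ satisfies
$|h(r)-r^+|\le\lambda$. Integrating by parts,
\[
\Bigl|\int_{Q_2}\psi\,(p\nabla Y-\nabla Y^+)\cdot\nabla\zeta_\delta\Bigr|
\le\lambda\int_{Q_2}|\Div(\psi\nabla\zeta_\delta)|\le\frac{C\lambda}\delta=C\eta.
\]
On $\Gamma_2$ we have $p\to p^\kappa$ pointwise. Let $\delta\to0$ and then
$\eta\to0$.
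\end{proof}

We can now finish the proof of Theorem \ref{T2}. Take
$0\le\theta\in C_c^\infty(0,T)$ and a smooth probability density $\rho$
supported in $(0,h_0)$, with $h_0$ small. Put $\psi=\theta(t)\rho(t'-t)$.
Inequalities \eqref{kato} and \eqref{prod} are local in time, so they apply to
$u$ and $v(\cdot+h,\cdot)$. Test \eqref{kato} with $\theta\zeta_\delta$ and
average over $h$ with the weight $\rho$. By Lemma \ref{Lprod}, Theorem
\ref{T1}, and Fatou's lemma,
\begin{equation}\label{fin}
\int_{Q_2}(u-v)^+\theta'(t)\rho(t'-t)
\ge\int_{\Gamma_2}\psi\,q(u^\tau,v^\tau)\cdot n
+\liminf_{\delta\to0}\int_{Q_2}\psi\nabla Y^+\cdot\nabla\zeta_\delta.
\end{equation}

Let $\vartheta(t,t',x)$ be smooth and compactly supported, with values in
$[0,1]$. Apply Lemma \ref{Lpar} to $\psi\vartheta$ with $\kappa=1$, and to
$\psi(1-\vartheta)$ with $\kappa=0$. Since $\mathcal S$ is singular, we can let
$\vartheta\to\un_E$ a.e.~on $\Gamma_2$ while $\vartheta\to0$ $\mathcal S$-a.e.
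The right-hand side of \eqref{fin} is therefore at least
$\int_{\Gamma_2}\psi Z$, where
\[
Z=\begin{cases}
b(a-)-\tilde b(\tilde c+)&\text{if }Y^\tau>0,\\
j-\tilde\jmath&\text{on }E,\\
q(u^\tau,v^\tau)\cdot n&\text{elsewhere}.
\end{cases}
\]
In the last case $Z\ge0$: either $u^\tau\le v^\tau$, or $Y^\tau=0$ and
$g(u^\tau)\ge g(v^\tau)$. So $Z\ge-D$ everywhere, by Lemma \ref{Lmono}.
Letting $h_0\to0$ and using \eqref{Ht}, we arrive at
\begin{equation}\label{last}
\int_Q(u-v)^+\theta'\ge-\int_\Gamma\theta(t)\,D(t,t,x)\,d\sigma.
\end{equation}

If $\phi$ is constant on $[0,1]$, then $Y=0$ and no doubling is needed. In this
case $\Lambda_1^+=\Lambda_0^-=0$, so $j=g(u^\tau)$ and
$\tilde\jmath=g(v^\tau)$ by \eqref{gam} and \eqref{ellX}. The proof of Lemma
\ref{Lmono}, with $t'=t$, gives $q(u^\tau,v^\tau)\cdot n\ge-D$. Then
\eqref{last} follows from \eqref{kato} and \eqref{prod}, without \eqref{Ht}.

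Inequality \eqref{last} and the initial traces of Lemma \ref{Lkato} give
\eqref{L1}, and hence uniqueness. The proof of Theorem \ref{T2} is complete.
\qed

\section{IBVP for conservation laws with an arbitrary graph}\label{S4}

We deduce Theorem \ref{T3} by truncating the graph. Let $\hat\beta$ be the
graph \eqref{Hb} built from the function $b$ in the statement, with $k_-=0$
and $k_+=1$. Then $\hat\beta_+$ on $[0,1)$ and $\hat\beta_-$ on $(0,1]$ are the
truncations of $\beta_+$ and $\beta_-$ at the levels $\pm M$. Since $|g|<M$ on
$[0,1]$, the conditions \eqref{effh} with $k\in[0,1]$ are the same for $\beta$
and for $\hat\beta$.

\begin{lemm}\label{Lhyp}
A function $u:Q\to[0,1]$ is an entropy solution for $\hat\beta$ if and only if
it is a Kru\v zkov solution with datum $u_0$ that has a trace \eqref{strong}
obeying \eqref{effh} for $k\in[0,1]$.
\end{lemm}

\begin{proof}
For an entropy solution we have $I(z)=[0,1]$ and $j=g(u^\tau)$, as noted at the
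end of Section \ref{S3}. So \eqref{effh} is \eqref{eff} where $g$ is not
constant on $[0,1]$, and it is trivial elsewhere.

Conversely, let $u$ be a Kru\v zkov solution with such a trace. The field
$((u-k)^+,q(u,k))$ is bounded and has nonpositive divergence. Testing with
$\psi\zeta_\delta$ shows that $\Lambda_k^+=m_k+\ell\sigma$, with $m_k\ge0$ and
$\ell\in L^\infty(\Gamma)$. At a.e.~$z\in\Gamma$, each blow-up limit of the
field is divergence free in $\HH$ and has the constant normal trace $\ell(z)$.
By \eqref{strong}, its normal component is the constant $q(u^\tau,k)\cdot n$.
Stretching a test function along $\partial\HH$, as in Lemma \ref{Lweak}, shows
that the two constants agree. For $0\le k<1$, \eqref{effh} now gives
\[
\ell=q(u^\tau,k)\cdot n\ge\min\{0,\hat\beta_+(k)-g(k)\}=B_k^+.
\]
Together with the initial condition, this is \eqref{ent} with the upper sign.
The case $k\ge1$ is trivial, and the lower sign follows by symmetry.
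\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{Lhyp} and Theorem \ref{T2}, exactly one solution satisfies
\eqref{effh} for $k\in[0,1]$, and it is the limit of the solutions of
\eqref{Pe}. It remains to check the other values of $k$. We have
$g(u^\tau)\ge\min\{g(0),\beta_+(0)\}$, by \eqref{effh} if $u^\tau>0$ and
trivially if $u^\tau=0$. Since $\beta_-(0)\le g(0)$, it follows that
$g(u^\tau)\ge\beta_-(0)\ge\beta_+(k)$ for every $k<0$. The case $k>1$ is
symmetric.
\end{proof}

\end{document}
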